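# Intermediate predicate logics without modal companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every intermediate propositional logic has a modal companion under the Gödel translation. We show that this fails once quantifiers are added. We give a finitely axiomatized intermediate predicate logic with no modal companion, and a finitely axiomatized extension of monadic intuitionistic logic with no modal companion. We also show that the predicate Grzegorczyk logic is not a modal companion of intuitionistic predicate logic, and that intuitionistic predicate logic has no greatest modal companion.

## 1. Introduction

A modal logic $M$ is a *modal companion* of a superintuitionistic logic $L$ if, for all $A$,
$$A\in L\iff A^t\in M,$$
where $t$ is the Gödel translation. Every superintuitionistic propositional logic has a companion (Dummett and Lemmon [6]). Grzegorczyk's logic $\mathsf{Grz}$ is a companion of intuitionistic propositional logic, and by Esakia's theorem it is the greatest one; see [5, §9.6].

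### Previous results

With quantifiers, much less was known.

* $\mathsf{QS4}$ is a companion of the intuitionistic predicate calculus $\mathsf{IQC}$ (Rasiowa and Sikorski [11]). For their monadic, that is one-variable, fragments, $\mathsf{MS4}$ is a companion of $\mathsf{MIPC}$ (Fischer Servi [8]).
* Kripke complete extensions of $\mathsf{MIPC}$ have companions [3, Prop. 3.11]. Bezhanishvili and Carai leave open whether all extensions do, in [3, Rem. 3.10] and again in December 2025 [4, Rem. 5.18]. For the predicate version of the problem see [9, Rem. 2.11.13].
* Pankratyev (1989) claimed that $\mathsf{QGrz}$ is a companion of $\mathsf{IQC}$, and Naumov (1991) claimed that it is not the greatest. Both proofs rely on a translation of Flagg and Friedman that Inoué showed to be unfaithful; see [3, §1]. Whether $\mathsf{QGrz}$ is a companion of $\mathsf{IQC}$ is listed as open in [2, §1].
* Monadic $\mathsf{Grz}$ is a companion of $\mathsf{MIPC}$ (Esakia; see [3]), but $\mathsf{MIPC}$ has no greatest companion [3, Thm. 5.10]. The corresponding question for $\mathsf{IQC}$ is left open there.

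### New results

We settle all four questions negatively. Consider the Kreisel–Putnam axiom, Casari's axiom, and an ascending chain condition on truth values:

$$\begin{aligned}
\mathsf{KP}:\quad&(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r),\\
\mathsf{Cas}:\quad&\forall x\big((Ax\to\forall yAy)\to\forall yAy\big)\to\forall xAx,\\
\mathsf{Acc}:\quad&\forall x\exists y\big[(Gx\to Gy)\wedge\big((Gy\to Gx)\vee By\to Bx\big)\big]\to\forall xBx .
\end{aligned}$$

All three are classically valid.

**Theorem A.** The logic $L_0=\mathsf{IQC}+\mathsf{KP}+\mathsf{Cas}+\mathsf{Acc}$ has no modal companion. Neither does its extension by the constant domain axiom.

**Theorem B.** There is an extension of $\mathsf{MIPC}$ by three axioms that has no modal companion. There is a monadic Heyting algebra that is not isomorphic to the algebra of open elements of any $\mathsf{MS4}$-algebra.

**Theorem C.** No modal companion of $\mathsf{IQC}$ contains McKinsey's axiom $\Box\Diamond p\to\Diamond\Box p$. In particular, $\mathsf{QGrz}$ is not a modal companion of $\mathsf{IQC}$.

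**Theorem D.** $\mathsf{IQC}$ has infinitely many maximal modal companions, and hence no greatest one.

### The idea

In the temporal interpretation of Bezhanishvili and Carai [1], the intuitionistic $\forall$ means "for every object in the future", and the intuitionistic $\exists$ means "for some object in the past". Thus intuitionistic logic needs no quantifier in the present tense.

The quantifiers of $\mathsf{QS4}$ are in the present tense. For $\exists$ applied to a persistent formula this makes no difference. But $\mathsf{QS4}$ can also say "some object is *now* $A$ and not yet $B$", and a modal logic must be closed under substitution of such statements. In each proof we use intuitionistic hypotheses to control a statement of this kind.

The four proofs are independent. We begin with the shortest.

## 2. Conventions

The predicate language has countably many predicate letters of each arity, and no equality, constants or function symbols. The connectives $\wedge,\vee$ bind more tightly than $\to$.

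As in [9], a *superintuitionistic predicate logic* contains $\mathsf{IQC}$ and is closed under modus ponens, generalization, and substitution of formulas for predicate letters. A *modal predicate logic* here contains $\mathsf{QS4}$ and is also closed under necessitation.

The Gödel translation commutes with $\bot,\wedge,\vee,\exists$, and
$$(P\bar x)^t=\Box P\bar x,\qquad (A\to B)^t=\Box(A^t\to B^t),\qquad(\forall xA)^t=\Box\forall xA^t .$$
The logic $\mathsf{QS4}$ proves $A^t\leftrightarrow\Box A^t$ and the converse Barcan formula $\Box\forall x\varphi\to\forall x\Box\varphi$.

Kripke frames have nonempty expanding domains. A modal Kripke model induces an intuitionistic one, in which each atom is interpreted by its translation. Then $w\Vdash A$ iff $w\models A^t$.

## 3. Proof of Theorem C

Let $\kappa$ be the sentence
$$\neg\forall x(A_0x\to B_0x)\ \wedge\ \neg\forall x(A_1x\to B_1x)\ \wedge\ \forall x\forall y(A_0x\wedge A_1y\to B_0x\vee B_1y).$$

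On the frame $(\mathbb N,\le)$ with constant domain $\mathbb N$, put
$$n\Vdash A_ik\iff n\ge 2k+i,\qquad n\Vdash B_ik\iff n>2k+i .$$
The world $n$ forces $A_ik$ without forcing $B_ik$ exactly when $n=2k+i$. For each $i$ there are arbitrarily large such worlds, and no world serves both values of $i$. So $\kappa$ is forced everywhere, and $\neg\kappa\notin\mathsf{IQC}$.

Now let $\varphi_i=\exists x(\Box A_ix\wedge\neg\Box B_ix)$. By axiom 4 and the converse Barcan formula, $\Box\neg\varphi_i$ implies $(\forall x(A_ix\to B_ix))^t$. Hence the first two conjuncts of $\kappa^t$ imply $\Box\Diamond\varphi_0$ and $\Box\Diamond\varphi_1$. The third implies $\Box\neg(\varphi_0\wedge\varphi_1)$. Therefore
$$\mathsf{QS4}\vdash\kappa^t\to\Box\Diamond\varphi_0\wedge\Box\Diamond\neg\varphi_0 .$$
McKinsey's axiom refutes the consequent. So every modal predicate logic containing that axiom contains $\Box\neg\kappa^t=(\neg\kappa)^t$, and is not a companion of $\mathsf{IQC}$. Finally, McKinsey's axiom is a theorem of $\mathsf{Grz}$. ∎

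The proof applies equally to every logic valid on this frame, including the logic of constant domains and first-order Gödel–Dummett logic.

## 4. Proof of Theorem A

Let $P$ be unary and $S$ binary. Let $\Gamma$ be the conjunction of:

* (Γ1) $\forall x(\neg\neg Px\to Px)$;
* (Γ2) $\forall x\exists y\,Sxy$;
* (Γ3) $\forall xy\,\big(Sxy\wedge(Py\to Px)\to Px\big)$;
* (Γ4) $\forall uvxy\,\big(Suv\wedge Sxy\wedge Pu\wedge(Pv\to Py)\to Px\vee Py\big)$;
* (Γ5) $\exists o\,\forall uv\,\big(Suv\wedge(Pv\to Po)\to Po\big)$.

Put $\beta=(\Gamma\to\exists xPx)$. We show that $\beta\notin L_0$, although every modal logic containing the translation of $L_0$ contains $\beta^t$.

### 4.1. A model of $L_0$ refuting $\beta$

We use a variant of Medvedev's frames. The worlds are the nonempty finite subsets of $\mathbb N$, together with the root $\mathbb N$. They are ordered by reverse inclusion. The domain is constantly $\mathbb N$. Put
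$$Y\Vdash Pn\iff n\notin Y,\qquad Y\Vdash Smn\iff n=m+1 .$$
All other predicate letters are false everywhere.

If $n\in Y$, the maximal world $\{n\}$ lies above $Y$. It forces $\neg Pn$, and it forces $Pm$ for every $m\ne n$. This gives (Γ1). It also shows that $(Pm\to Pn)\to Pn$ is forced everywhere when $m\ne n$.

Hence (Γ3) holds, and (Γ5) holds with $o=0$. So does (Γ4): either $v\neq y$, or $v=y$ and then $u=x$. Clearly (Γ2) holds. The root does not force $\exists xPx$, so it refutes $\beta$.

Call a relation *definable* if it is classically first-order definable in $(\mathbb N,0,\mathrm{succ})$. This structure has quantifier elimination [7, §3.1]. As a condition on one variable, an atomic formula holds of all numbers or of at most one. Consequently:

> (∗) For each definable relation $R(x,\bar z)$ there is $\ell$ such that, for every $\bar c$, either $\{n:R(n,\bar c)\}$ or its complement has at most $\ell$ elements.

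**Lemma 1.** Let $A(\bar x)$ be an intuitionistic formula.

(a) For each $m\geq1$, the relation $\{z_1,\dots,z_m\}\Vdash A(\bar a)$ between $\bar z$ and $\bar a$ is definable. The $z_i$ need not be distinct.

(b) There is $k\ge1$ such that, for all $\bar a$, every finite world not forcing $A(\bar a)$ contains a world of size at most $k$ not forcing $A(\bar a)$.

(c) The relation $\mathbb N\Vdash A(\bar a)$ is definable.

*Proof.* Each part is proved by induction on $A$. Since the domain is constant, both quantifiers can be evaluated at the current world.

(a) The only nontrivial case is implication. Its clause is a finite conjunction over the nonempty subsets of $\{1,\dots,m\}$.

(b) For atoms and $\bot$, take $k=1$. For conjunction take the maximum of the two bounds, and for disjunction their sum. For $\forall xB$ the bound for $B$ works.

For $B\to C$ the bound for $C$ works. First pass to a subworld forcing $B$ but not $C$, and then to a small subworld of that one not forcing $C$. It still forces $B$.

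Finally, suppose $Y$ is finite and $Y\nVdash\exists xB(x,\bar a)$. Let $k$ be the bound for $B$. For each world $Z\subseteq Y$ of size at most $k$, put
$$F_Z=\{n:Z\nVdash B(n,\bar a)\}.$$
These finitely many sets cover $\mathbb N$, so some $F_{Z_0}$ is infinite. By (a) and (∗), it omits at most $\ell$ numbers, where $\ell$ depends only on $B$ and $k$. Thus at most $\ell+1$ of the sets $F_Z$ cover $\mathbb N$. The union of the corresponding worlds $Z$ has size at most $k(\ell+1)$. By persistence it forces no $B(n,\bar a)$.

(c) Again only implication needs attention. The root forces $B\to C$ iff two conditions hold: it forces $C$ if it forces $B$, and every finite world forces $B\to C$. The first is definable by induction. The second is definable by (b) and (a). ∎

**Proposition 2.** All substitution instances of $\mathsf{KP}$, $\mathsf{Cas}$, $\mathsf{Acc}$ and the constant domain axiom hold throughout the model, for all values of their parameters. Hence $\beta$ is not provable from these axioms.

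*Proof.* The constant domain axiom is immediate.

*KP.* Suppose $Y\Vdash\neg A\to B\vee C$. Suppose also that worlds $Y_1,Y_2\subseteq Y$ force $\neg A$, with $Y_1\nVdash B$ and $Y_2\nVdash C$. A world forces $\neg A$ iff none of its singleton subsets forces $A$. So the world $Y_1\cup Y_2$ forces $\neg A$, and hence forces $B$ or $C$. This contradicts persistence.

*Cas.* Suppose $Y$ forces the antecedent but not $\forall xAx$. The frame has no infinite ascending chains, so there is a world $Z$ above $Y$ that is maximal among those not forcing $\forall xAx$. Choose $n$ with $Z\nVdash An$. By maximality, $Z\Vdash An\to\forall xAx$. The antecedent then gives $Z\Vdash\forall xAx$, a contradiction.

*Acc.* Suppose $Y$ forces the antecedent and $Y\nVdash Bn_0$. Applying the antecedent repeatedly gives $n_1,n_2,\dots$ with
$$Y\Vdash Gn_i\to Gn_{i+1},\qquad Y\nVdash Gn_{i+1}\to Gn_i,\qquad Y\nVdash Bn_{i+1}.$$
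The sets of worlds $\{Z\subseteq Y:Z\Vdash Gn_i\}$ therefore increase strictly. So $Y=\mathbb N$ and the $n_i$ are distinct. For every $i$, the set
$$\{m:\mathbb N\Vdash Gm\to Gn_i\}$$
contains $n_0,\dots,n_i$ and omits all later $n_j$. This contradicts Lemma 1(c) and (∗). ∎

### 4.2. The modal derivation

**Proposition 3.** If a modal predicate logic $M$ contains $A^t$ for all $A\in L_0$, then $\beta^t\in M$.

*Proof.* The modal sentence
$$\gamma=\forall u\forall v(\Box Suv\wedge\Box Pu\to\Box Pv)$$
says that $P$ is *at present* closed under $S$. Extend the intuitionistic language by a unary connective $J$, and put
$$(JA)^t=\Box(\gamma\to A^t).$$
Let $\Theta$ be the set of formulas of the extended language whose translations lie in $M$.

The equivalence $A^t\leftrightarrow\Box A^t$ remains provable for the extended language. Since $M$ is closed under substitution and replacement of equivalents, $\Theta$ contains all instances of theorems of $L_0$ in the extended language. It is also closed under modus ponens and generalization. So we may reason intuitionistically inside $\Theta$, using $\mathsf{KP}$, $\mathsf{Cas}$ and $\mathsf{Acc}$ for formulas containing $J$.

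The set $\Theta$ also contains:

* (J1) $A\to JA$;
* (J2) $(A\to JB)\to(JA\to JB)$;
* (J3) $Suv\wedge Pu\to JPv$;
* (J4) $\forall uv(Suv\wedge Pu\to Pv\vee A)\wedge JA\to A$, where $u,v$ are not free in $A$.

The translations of (J1)–(J3) follow directly from the definitions and persistence. For (J4), suppose the translated antecedent holds and $A^t$ fails. Its first conjunct then gives $\gamma$, and its second gives $A^t$, a contradiction.

From now on we reason inside $\Theta$. Say that $A$ is *fixed* if $JA\to A$. By (J1) and (J2),
$$\text{if $A$ is fixed and }D\to A,\text{ then }JD\to A.\tag{1}$$

**Step 1.** *Suppose $u,v$ are not free in $A$, and*
$$\forall uv\,\big(Suv\wedge Pu\wedge(Pv\to A)\to A\big).\tag{2}$$
*Then $A$ is fixed.*

Write $jD$ for $(D\to A)\to A$. If $x$ is not free in $A$ and $\forall x(A\to D)$, then
$$\forall x\,jD\to j\,\forall xD.\tag{3}$$
Indeed, assume $\forall x\,jD$ and $\forall xD\to A$. Then $A\leftrightarrow\forall xD$, so $\forall x\,jD$ is equivalent to the antecedent of $\mathsf{Cas}$ for $D$. We obtain $\forall xD$, and hence $A$.

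Let $C$ be $Suv\wedge Pu\to Pv\vee A$. We claim $jC$. Assume $C\to A$. Since $Pv\to C$, we have $Pv\to A$. By (2), $Suv\wedge Pu\to A$. This gives $C$, and hence $A$, proving the claim.

Since $A\to C$, two applications of (3) give $j\,\forall u\forall vC$. If $JA$ holds, (J4) gives $\forall u\forall vC\to A$, and so $A$ follows.

Now assume $\Gamma$, and put $Gx=JPx$. By (Γ1), $\mathsf{KP}$ applies to implications with antecedent $Px$. By (J3) and (J2),
$$Sxy\to(Gx\to Gy).\tag{4}$$

**Step 2.** *Suppose $Sxy$, and let $H$ be $Gy\to Gx$. Then $H$ and $H\vee Py$ are fixed.*

Assume $JH$ and $Gy$. Then $H\to JPx$, so (J2) gives $JPx$. Thus $H$ is fixed.

For $H\vee Py$ we verify (2). Assume $Suv$, $Pu$ and $Pv\to H\vee Py$. By $\mathsf{KP}$ there are two cases.

* If $Pv\to H$, then (J3) and (1) give $H$.
* If $Pv\to Py$, then (Γ4) gives $Px\vee Py$. Since $Px$ implies $Gx$, which implies $H$, we get $H\vee Py$.

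**Step 3.** *If $Sxy$, $Syz$ and $Gz\to Gy$, then $(Gy\to Gx)\vee Py$.*

Keep the notation $H$. By Step 2 and (1), $Gy\to H\vee Py$. Since $Pz\to Gz$ and $Gz\to Gy$, we have $Pz\to H\vee Py$. Apply $\mathsf{KP}$.

* If $Pz\to H$, then $Gz\to H$ by (1). By (4), $Gy\to H$. This is $Gy\to(Gy\to Gx)$, which gives $H$.
* If $Pz\to Py$, then (Γ3) gives $Py$.

**Step 4.** *$\exists xPx$.*

Put
$$Bx\ =\ \exists zPz\ \vee\ \exists y\big(Sxy\wedge(Gy\to Gx)\big).$$
Given $x$, use (Γ2) to choose $y$ with $Sxy$. Then $Gx\to Gy$ by (4), and $(Gy\to Gx)\to Bx$ by the definition of $B$. Step 3 gives $By\to Bx$. So $\mathsf{Acc}$ yields $\forall xBx$.

Take $o$ as in (Γ5). By Step 1, $Po$ is fixed. From $Bo$, either $\exists zPz$, or there is $y$ with $Soy$ and $Gy\to Go$. In the second case $Py$ implies, in turn, $Gy$, $Go$ and $Po$. Then (Γ3) gives $Po$.

Discharging $\Gamma$, we obtain $\beta\in\Theta$. ∎

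By Proposition 3, no logic $L\supseteq L_0$ with $\beta\notin L$ has a modal companion. Theorem A now follows from Proposition 2. ∎

## 5. Proof of Theorem B

The language of $\mathsf{MIPC}$ is the intuitionistic propositional language with two modalities $\forall,\exists$. The classical logic $\mathsf{MS4}$ has an $\mathsf{S4}$-modality $\Box$, an $\mathsf{S5}$-modality $\forall$, and the axiom $\Box\forall p\to\forall\Box p$. Extensions are closed under modus ponens, substitution and necessitation. The translation has $(\forall A)^t=\Box\forall A^t$ and $(\exists A)^t=\exists A^t$.

In this section a *frame* is a set with a preorder $\le$ and an equivalence relation $\sim$ such that
$$x\sim y\le z\ \Longrightarrow\ x\le w\sim z\text{ for some }w.$$
Write $xQz$ if $x\le y\sim z$ for some $y$. The relation $Q$ is a preorder. The upsets of a frame form a monadic Heyting algebra, that is, an algebraic model of $\mathsf{MIPC}$, with
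$$\forall U=\{x:Q[x]\subseteq U\},\qquad \exists U=\{x:x\sim y\text{ for some }y\in U\}.$$
Both $\forall U$ and $\exists U$ are closed under $Q$.

Every extension $M$ of $\mathsf{MS4}$ has a canonical model, based on such a frame, in which exactly the theorems of $M$ hold everywhere. Interpreting each letter $p$ by $\Box p$, we have $x\Vdash A$ iff $x\models A^t$. For these standard facts see [2, §§2–5] and [3, §2].

### 5.1. The axioms

We use letters $p_0,\dots,p_4,u$. For $i=0,1$, abbreviate
$$K=\exists p_2,\quad N=\forall\neg p_4,\quad T=K\vee\neg p_2,\quad V_i=K\vee\neg p_{1-i},\quad E=V_0\wedge V_1,$$
and
$$\begin{aligned}
\delta_i&=\neg p_{1-i}\wedge\neg p_4\to\neg p_i\vee\neg p_2\vee\neg p_3,\\
\eta&=\bigwedge_{j<k\le4}\neg(p_j\wedge p_k)\ \to\ \delta_0\vee\delta_1\vee\neg p_4\vee(p_3\to K),\\
g_i(q)&=\forall\big[(V_{1-i}\to E\vee q)\wedge\big(E\vee q\vee(T\leftrightarrow q)\big)\big],\\
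s(u)&=\big(V_0\wedge(E\wedge u\to T)\to E\big)\wedge\big(V_1\wedge(E\to u\vee T)\to E\big).
\end{aligned}$$
Let $L_1$ be the extension of $\mathsf{MIPC}$ by
$$\begin{aligned}
\alpha_1&=\eta\vee\forall\big(N\wedge(E\to u)\to\exists u\big),\\
\alpha_2&=\eta\vee\forall\Big(N\wedge\big(g_0(\forall u)\vee g_1(\forall u)\to\forall u\big)\to\forall u\Big),\\
\alpha_3&=\forall\big(N\to s(u)\big)\to\eta .
\end{aligned}$$

In the algebra below, failure of $\eta$ determines the values of $K,N,T,V_i,E$ up to one symmetry. The axiom $\alpha_2$ is an induction principle for levels. The axiom $\alpha_3$ says that no $u$ separates the even levels from the odd ones.

### 5.2. An algebra for $L_1$ refuting $\eta$

Take the frame whose $\sim$-classes are
$$C_0=\{m_0,m_1,m_2,m_3\},\qquad C_n=\{t_n,e_n,v_n\}\ \ (n\ge1),\qquad\{m_4\},\qquad\{r\}.$$
Write $t_0=m_3$. The order has least element $r$, and is otherwise generated by
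$$t_n<t_{n-1},\qquad e_n<t_{n-1},\qquad e_n<m_2,\qquad v_n<e_n,\qquad v_n<m_{n\bmod2}\qquad(n\ge1).$$
Each point of $C_n$ sees points in exactly the classes $C_0,\dots,C_n$. So the frame condition holds.

Let $\mathfrak A$ consist of the upsets $U$ for which $\{n:e_n\in U\}$ is finite or cofinite. It is clearly a bounded sublattice. To check the other operations, note that membership of $t_n$ in any upset is eventually constant.

* The upsets $\forall U$ and $\exists U$ contain $e_n$ iff they contain $t_n$.
* We have $e_n\in U\to U'$ iff $t_{n-1},m_2\in U\to U'$ and either $e_n\notin U$ or $e_n\in U'$.

Thus $\mathfrak A$ is a monadic Heyting algebra. We identify formulas with their truth sets.

**Proposition 4.** $\mathfrak A$ validates $L_1$ and refutes $\eta$.

*Proof.* To refute $\eta$, put $p_j=\{m_j\}$ for $j\ne3$, and $p_3=\{t_n:n\ge0\}$. These sets are disjoint. The four disjuncts fail at $v_2,v_1,m_4,t_1$ respectively, and so all fail at $r$.

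Now consider any valuation in $\mathfrak A$. If $\eta$ holds everywhere, so do the $\alpha_j$. Otherwise some point forces the antecedent of $\eta$ and none of the disjuncts. It sees five different maximal points, so it is $r$. In particular, $\eta$ fails only at $r$.

The $p_j$ are therefore disjoint nonempty upsets. Each contains exactly one maximal point $m_{\pi(j)}$, where $\pi$ is a permutation. A point forces $\neg p_j$ iff it does not see $m_{\pi(j)}$.

Failure of $\delta_i$ gives a point that sees exactly the maximal points $m_{\pi(i)},m_{\pi(2)},m_{\pi(3)}$. The only triples that occur in this way are $\{m_0,m_2,m_3\}$ and $\{m_1,m_2,m_3\}$. Hence $\pi$ preserves $\{0,1\}$, $\{2,3\}$ and $\{4\}$.

If $\pi(3)=2$, then $p_3=\{m_2\}\subseteq K$, contrary to the failure of $p_3\to K$. So $\pi(2)=2$, and $p_2=\{m_2\}$. It follows that $K=C_0$ and $N=\bigcup_nC_n$. Inside $N$,
$$T=C_0\cup\{t_n:n\geq1\},\qquad E=T\cup\{e_n:n\geq1\},\qquad V_i=E\cup\{v_n:n\equiv\pi(i)\bmod 2\}.$$

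*Axiom $\alpha_1$.* Every point of $N$ sees a point of $E$ in its own class. So $N\wedge(E\to u)\to\exists u$ holds everywhere.

*Axiom $\alpha_2$.* Put $q=\forall u$, and let $x\in N\setminus q$. Then $q\cap N=\bigcup_{k<n}C_k$ for some $n\geq0$, and $x$ sees a point of $C_n$. Choose $i$ with $\pi(i)\equiv n\bmod 2$. It suffices to show $C_n\subseteq g_i(q)$, because then $x\nVdash g_0(q)\vee g_1(q)\to q$.

All points of $C_0\cup\dots\cup C_n$ lie in $E\cup q$, except for $v_n$ when $n\ge1$. That point is not in $V_{1-i}$. It forces $T\leftrightarrow q$, since $v_n,e_n$ lie in neither set and all other points above $v_n$ lie in both. Hence $C_n\subseteq g_i(q)$.

*Axiom $\alpha_3$.* Suppose $r$ forces the antecedent. Then every $v_n$ forces $s(u)$. The only point of $E\setminus T$ above $v_n$ is $e_n$. So the first conjunct of $s(u)$ gives $e_n\in u$ when $n\equiv\pi(0)$, and the second gives $e_n\notin u$ when $n\equiv\pi(1)$. This is impossible for $u\in\mathfrak A$. ∎

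### 5.3. The modal derivation

**Proposition 5.** Every extension $M$ of $\mathsf{MS4}$ containing $\alpha_1^t,\alpha_2^t,\alpha_3^t$ contains $\eta^t$.

*Proof.* Suppose $x_0\nVdash\eta$ in the canonical model of $M$. By substitution, the $\alpha_j$ hold everywhere when $u$ is interpreted by any modally definable upset.

Let $U$ be the upset defined by
$$\Box\big(T^t\vee\forall(V_1^t\to E^t)\big).$$
Here $\forall$ is the present-tense quantifier. Explicitly, $x\in U$ iff, for every $y\ge x$ outside $T$, the class of $y$ does not meet $V_1\setminus E$. Note that $T\subseteq U$. Let $q$ be the upset $\forall s(U)$, computed in the monadic Heyting algebra of upsets.

By $\alpha_3$, there is $x_1\in N\setminus s(U)$ with $x_0Qx_1$. Thus $x_1\notin q$. By $\alpha_2$ with $u=s(U)$, there are $x_2\ge x_1$ and $i$ such that $x_2\in g_i(q)\setminus q$.

Since $x_2\notin q$, some point $v$ with $x_2Qv$ lies outside $E$ and forces the antecedent of one of the two implications in $s(U)$. We have
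$$x_0Qv,\qquad v\in N\cap g_i(q),\qquad v\notin E\cup q .$$
The definition of $g_i$ gives $v\Vdash T\leftrightarrow q$. By $\alpha_1$, for every modally definable upset $W$,
$$v\Vdash E\to W\quad\Longrightarrow\quad v\in\exists W.\tag{5}$$

*Case 1: $v\in V_0$ and $v\Vdash E\wedge U\to T$.* Then $i=0$, since $g_1(q)$ implies $V_0\to E\vee q$.

Let $y\ge v$ lie outside $T$. Then $y\notin q$, so the class of $y$ is disjoint from $q$. Since $v\in g_0(q)$, that class does not meet $V_1\setminus E$. This shows $v\in U$.

Hence $v\Vdash E\to T$, and so $v\Vdash E\to q$. By (5), $v\in\exists q=q$, a contradiction.

*Case 2: $v\in V_1$ and $v\Vdash E\to U\vee T$.* Since $T\subseteq U$ and $v\Vdash T\to q$, we have
$$v\Vdash E\to U\wedge(T\to q).$$
By (5), some $y\sim v$ lies in $U$ and forces $T\to q$. Since $y\notin q$, we have $y\notin T$. By the definition of $U$, the class of $y$ does not meet $V_1\setminus E$. But it contains $v$, a contradiction. ∎

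Propositions 4 and 5 show that $L_1$ has no modal companion.

The algebra of open elements of an $\mathsf{MS4}$-algebra $\mathfrak B$ validates $A$ iff $\mathfrak B$ validates $A^t$ [8, Thm. 5]. If that algebra were isomorphic to $\mathfrak A$, the logic of $\mathfrak B$ would contain every $\alpha_j^t$ and omit $\eta^t$. This contradicts Proposition 5, and Theorem B follows. ∎

## 6. Proof of Theorem D

We construct a companion $M_0$ of $\mathsf{IQC}$ such that every companion extending $M_0$ computes true arithmetic. The construction uses limit worlds that contain no new individuals. This is related to the use of the local Kuroda logic in [3].

### 6.1. The companion $M_0$

Fix a set of $\aleph_1$ auxiliary constants. The worlds of the frame $\mathfrak C$ are the pairs $(D,\Sigma)$ such that:

* $D$ is a nonempty countable set of these constants;
* $\Sigma$ is a consistent, deductively closed intuitionistic theory with constants from $D$;
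* $\Sigma$ has the disjunction property, and the existence property with witnesses in $D$.

Order the worlds by componentwise inclusion, and give $(D,\Sigma)$ the domain $D$.

The usual Henkin completeness proof [12, §2.6] shows that every nontheorem of $\mathsf{IQC}$ is refuted on $\mathfrak C$. Each extension step in that proof needs only countably many fresh constants, and these are always available. Hence the modal predicate logic $M_0$ of all formulas valid on $\mathfrak C$ is a companion of $\mathsf{IQC}$.

The union of an ascending sequence of worlds is a world. Thus:

> (†) All domains of $\mathfrak C$ are countable, and every sequence $w_0\le w_1\le\cdots$ has an upper bound with domain $\bigcup_nD_{w_n}$.

### 6.2. Defining the standard numbers

Let $\mathsf{PA}^-$ be the finitely axiomatized theory of nonnegative parts of discretely ordered commutative rings. Each of its models has $\mathbb N$ as an initial segment [10, Ch. 2].

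Write its usual axioms relationally, with predicate letters for equality, for $<$, and for the graphs of $0,1,+,\times$. Add axioms saying that the graphs are total and single-valued, and that the equality letter is a congruence for these letters and for a unary letter $P$.

All these axioms can be put in *coherent* form $\forall\bar x(\varphi\to\psi)$, where $\varphi,\psi$ are built from atoms, $\top$ and $\bot$ using $\wedge,\vee,\exists$. Let $\mathrm{Ar}$ be their conjunction in this form.

A coherent sentence is forced at $w$ iff it is classically true in the structure at every $v\ge w$. So each world forcing $\mathrm{Ar}$ carries, modulo the equality letter, a model of $\mathsf{PA}^-$. The transition maps preserve the operations and the strict linear order, so they are embeddings. We use arithmetical terms as the usual existential abbreviations.

Put $d(x,y)=Px\vee\neg Py$. Let $\Delta$ be the conjunction of $\mathrm{Ar}$ and the universal closures of
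$$x<y\wedge Py\to Px,\tag{6}$$
$$x<y\wedge\big(Px\wedge\neg P(y+1)\to d(x+1,y)\big)\to d(x+1,y).\tag{7}$$
Let $\zeta=\exists x(Px\vee\neg Px)$.

**Lemma 6.** $\mathsf{IQC}\nvdash\Delta\to\zeta$.

*Proof.* Take as worlds $\mathbb N$ and its nonempty finite intervals, ordered by reverse inclusion. Give every world the standard arithmetic structure. Put $Y\Vdash Pn$ iff $n<\min Y$. Then $Y\Vdash\neg Pn$ iff no element of $Y$ exceeds $n$.

Clearly $\mathrm{Ar}$ and (6) hold. If $x<y$ and $Y\nVdash d(x+1,y)$, then $Y\supseteq[x+1,y+1]$. The latter world forces $Px\wedge\neg P(y+1)$ and does not force $d(x+1,y)$. This verifies (7). The root does not force $\zeta$. ∎

Define the modal formula
$$\mathrm{St}(a)=\Box\Big((P0)^t\wedge\forall x\big((Px)^t\to(P(x+1))^t\big)\to(Pa)^t\Big).$$
This is the Frege–Dedekind definition of the natural numbers, with future worlds in place of sets.

**Lemma 7.** In any modal model on $\mathfrak C$, suppose $w\Vdash\Delta$ and $w\nVdash\zeta$. For $a\in D_w$, we have $w\models\mathrm{St}(a)$ iff $a$ is standard.

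*Proof.* If $a$ is standard, $\mathrm{St}(a)$ follows by ordinary induction. Suppose $a$ is nonstandard.

For $v\ge w$ and $0<x<y$ in $D_v$, call $[x,y]$ *undecided at $v$* if $y-x$ is nonstandard and $v\nVdash d(x,y)$. We have two facts.

(i) By (6), a subinterval of nonstandard length of an interval undecided at $v$ is undecided at $v$.

(ii) By (7), if $[x,y]$ is undecided at $v$, it remains undecided at some $v'\ge v$ that forces $P(x-1)\wedge\neg P(y+1)$.

Since $w\nVdash\zeta$, the interval $[1,a-1]$ is undecided at $w$. By (ii), it is undecided at some $w_0\ge w$ forcing $P0\wedge\neg Pa$.

Suppose we have a world $w_n$, an interval $[x,y]$ undecided at $w_n$, and an element $b_n\in D_{w_n}$. We obtain $w_{n+1}\geq w_n$ and a new undecided interval as follows.

* If $b_n\le x+k$ for some standard $k$, apply (i) and (ii) to $[x+k+2,y]$. By (6), $w_{n+1}\Vdash P(b_n+1)$.
* Otherwise, apply them to $[x,\min(y,b_n-1)]$. By (6), $w_{n+1}\Vdash\neg Pb_n$.

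The domains are countable, so by dovetailing we can arrange that the $b_n$ enumerate $\bigcup_nD_{w_n}$. Let $v$ be the upper bound given by (†).

For every $b\in D_v$, the world $v$ forces $P(b+1)$ or $\neg Pb$. So the extension of $P$ at $v$ is closed under successor. It contains $0$ and omits $a$. Hence $w\not\models\mathrm{St}(a)$. ∎

### 6.3. Completion of the proof

Let $\sigma$ be a classical arithmetical sentence in the relational language. Obtain $\sigma^*$ by prefixing each atom with $\Box$ and relativizing all quantifiers to $\mathrm{St}$. Note that $(\neg\sigma)^*=\neg\sigma^*$.

Put $\varepsilon=\Delta^t\wedge\neg\zeta^t$. By Lemma 7,
$$\mathbb N\models\sigma\quad\Longrightarrow\quad(\varepsilon\to\sigma^*)\in M_0 .$$

Let $M\supseteq M_0$ be a companion of $\mathsf{IQC}$. Then $\neg\varepsilon\notin M$. Otherwise necessitation would give $(\Delta\to\zeta)^t\in M$, contrary to Lemma 6. Applying the last display to whichever of $\sigma,\neg\sigma$ is true, we obtain
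$$\mathbb N\models\sigma\quad\Longleftrightarrow\quad(\varepsilon\to\sigma^*)\in M .$$
By Tarski's undefinability theorem, *no companion extending $M_0$ is an arithmetical set*.

The union of a nonempty chain of companions is a companion. By Zorn's lemma, every companion is contained in a maximal one. Suppose there are only finitely many maximal companions $M_1,\dots,M_k$, with $M_0\subseteq M_1$. For $2\le j\le k$, choose $\chi_j\in M_1\setminus M_j$. Then, for every modal formula $\chi$,
$$\chi\in M_1\iff \mathsf{QS4}+\{\chi,\chi_2,\dots,\chi_k\}\text{ is a companion of }\mathsf{IQC}.$$
Indeed, if $\chi\in M_1$, this logic lies between the companions $\mathsf{QS4}$ and $M_1$. Conversely, if it is a companion, it lies in a maximal companion, which can only be $M_1$.

The condition on the right says that, for every $A$, if $A^t$ is provable in the given finitely axiomatized logic, then $A$ is provable in $\mathsf{IQC}$. This is a $\Pi^0_2$ condition on $\chi$. So $M_1$ is arithmetical, a contradiction. Theorem D follows. ∎

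## References

1. G. Bezhanishvili and L. Carai, *Temporal interpretation of intuitionistic quantifiers*, Advances in Modal Logic 13, 2020.
2. G. Bezhanishvili and L. Carai, *Failure of the Blok–Esakia Theorem in the monadic setting*, Ann. Pure Appl. Logic 176 (2025), 103527.
3. G. Bezhanishvili and L. Carai, *Failure of Esakia's theorem in the monadic setting*, arXiv:2409.05607.
4. G. Bezhanishvili and L. Carai, *Esakia's theorem for the amended monadic intuitionistic calculus*, arXiv:2512.18111.
5. A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
6. M. Dummett and E. J. Lemmon, *Modal logics between S4 and S5*, Z. Math. Logik Grundlagen Math. 5 (1959), 250–264.
7. H. B. Enderton, *A Mathematical Introduction to Logic*, 2nd ed., Academic Press, 2001.
8. G. Fischer Servi, *On modal logic with an intuitionistic base*, Studia Logica 36 (1977), 141–149.
9. D. Gabbay, V. Shehtman and D. Skvortsov, *Quantification in Nonclassical Logic*, Vol. 1, Elsevier, 2009.
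10. R. Kaye, *Models of Peano Arithmetic*, Oxford University Press, 1991.
11. H. Rasiowa and R. Sikorski, *Algebraic treatment of the notion of satisfiability*, Fund. Math. 40 (1953), 62–95.
12. A. S. Troelstra and D. van Dalen, *Constructivism in Mathematics*, Vol. I, North-Holland, 1988.
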